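\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{cons}[prop]{Construction}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tor}{Tor}

\title{Unimodular Triangulations of Polytopes Cut Out by Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

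\begin{document}

\begin{abstract}
We prove that every lattice polytope cut out by a root system $\Phi$ has a unimodular triangulation if and only if $\Phi$ has no component of type $\sF_4$, $\sE_7$ or $\sE_8$. This settles the open types $\sC_n$, $\sD_n$ and $\sE_6$. We also show that the algebras of all these polytopes are Koszul precisely when every component of $\Phi$ has type $\sA$ or $\sB$.
\end{abstract}

\maketitle

\section*{Introduction}

A unimodular triangulation is among the most useful structures that a lattice polytope can carry. It shows that the polytope is normal, it computes the Ehrhart series, and it gives a crepant resolution of the associated Gorenstein toric singularity. Normality alone does not guarantee such a triangulation \cite{BG}, and few large classes of polytopes are known to have one.

A natural class comes from Lie theory. Let $\Phi$ be a root system and let $M$ be the dual of its root lattice. A \emph{$\Phi$-polytope} is a polytope with vertices in $M$ that is defined by inequalities $\alpha(x)\le b_\alpha$ with $\alpha\in\Phi$. In type $\sA_n$ these are the alcoved polytopes of Lam and Postnikov \cite{LP}, and the alcoves triangulate them. In all other types the alcoves have vertices outside $M$.

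Payne \cite{P} used Frobenius splittings to prove that $\Phi$-polytopes are normal in all classical types. His method gives no triangulation, and its limits were studied in \cite{CHPTW}. Haase, Paffenholz, Piechnik and Santos \cite[Section 3.1]{HPPS} constructed regular unimodular triangulations in type $\sB_n$, recorded that exceptional types can fail, and raised the problem of treating the other root systems. To the best of our knowledge, the existence of unimodular triangulations has remained open in types $\sC_n$, $\sD_n$ and $\sE_6$, and in type $\sE_6$ even normality was unknown. We give the complete answer.

\begin{theorem}\label{thm:main}
For a root system $\Phi$ the following are equivalent.
\begin{enumerate}
\item Every $\Phi$-polytope has a unimodular triangulation.
\item Every $\Phi$-polytope is normal.
\item No irreducible component of $\Phi$ has type $\sF_4$, $\sE_7$ or $\sE_8$.
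\end{enumerate}
\end{theorem}

The new part is the implication from (iii) to (i). Our tool comes from Steinert's work on the integrality of string polytopes \cite{S}. Building on Pegel \cite{Pe}, he records the inequalities that are tight at a point in an \emph{identity diagram} and reads off from its connected components whether the point can move. In type $\sD_n$ he finds components that are rigid although they contain no marked element. These \emph{anomalies} are what pushes a vertex out of the lattice of points whose coordinates are all integral or all in $\frac12+\ZZ$.

This is also the lattice $M$ of types $\sC_n$ and $\sD_n$, and we use the idea in the opposite direction. Since our polytope is a lattice polytope, no point of it has both an integral and a half-integral anomaly. So every vertex of an alcove in it can be rounded to $\ZZ^n$ or to $(\frac12+\ZZ)^n$, and these roundings can be made to fit together.

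\begin{theorem}\label{thm:c}
Every $\sC_n$-polytope, and hence every $\sD_n$-polytope, has a unimodular triangulation.
\end{theorem}

In type $\sE_6$ we start from the Delaunay subdivision. Identity diagrams on six nodes show that a pulling refinement contains only one kind of obstruction, which a flip removes.

\begin{theorem}\label{thm:e}
Every $\sE_6$-polytope has a unimodular triangulation.
\end{theorem}

We do not prove that the triangulations in Theorems \ref{thm:c} and \ref{thm:e} can be chosen regular, and that question stays open. They cannot always be chosen both regular and flag, because the algebra of the polytope would then be Koszul. The Koszul property is asserted for all classical types in \cite{P}, but this is too strong (compare \cite{CHPTW}). For instance, the $3\times3$ Birkhoff polytope, with its well-known cubic relation, is cut out by $\sD_4$. We claim no novelty for this failure. Identity diagrams do, however, give a proof in type $\sB_n$ and with it the correct list.

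\begin{theorem}\label{thm:koszul}
Let $\KK$ be a field. The algebra $\KK[P]$ is Koszul for every $\Phi$-polytope $P$ if and only if every irreducible component of $\Phi$ has type $\sA_n$ or $\sB_n$.
\end{theorem}

Section \ref{sec:prelim} collects facts about alcoves and triangulations. We introduce identity diagrams in Section \ref{sec:identity} and prove Theorem \ref{thm:c} in Section \ref{sec:classical}. Section \ref{sec:local} describes the local geometry of $\sE_6$, and Section \ref{sec:exceptional} contains the proofs of Theorems \ref{thm:e} and \ref{thm:main}. Section \ref{sec:applications} deals with crepant resolutions and Theorem \ref{thm:koszul}.

\section{Root Systems and Lattice Polytopes}\label{sec:prelim}

All root systems are reduced and crystallographic. We put $M=\operatorname{Hom}(\ZZ\Phi,\ZZ)$ and regard roots as linear forms on $M_\RR$. A $\Phi$-polytope $P$ is non-empty but need not be full-dimensional. We always take $b_\alpha=\max_P\alpha$, which is an integer.

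A root $\alpha$ is \textbf{tight} at $x\in P$ if $\alpha(x)=b_\alpha$. We write $F(x)$ for the smallest face of $P$ containing $x$. Its direction space is the common kernel of the roots that are tight at $x$.

\begin{defi}
An affinely independent set of lattice points, or the simplex it spans, is \textbf{unimodular} if the vectors $(p,1)$ generate all points of $M\oplus\ZZ$ in their linear span. A triangulation is unimodular if all its simplices are. The polytope $P$ is \textbf{normal} if for each $k\geq1$ every lattice point of $kP$ is a sum of $k$ lattice points of $P$.
\end{defi}

A polytope with a unimodular triangulation is normal. Lattice polygons have unimodular triangulations, and so do products of polytopes that have them \cite[Section 2]{HPPS}.

A total order on the vertices of a polytopal complex defines its \textbf{pulling triangulation}: in each cell, one cones from the first vertex over the recursively triangulated faces that do not contain it. We will use the following criterion \cite{OH,Su}.

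\begin{lemma}\label{lem:pull}
Suppose that a lattice polytope is cut out of its affine hull by inequalities $0\le f\le1$, where the $f$ are affine functions with integral values on the lattice points of that hull. Then all its pulling triangulations are unimodular.
\end{lemma}

Now let $\Phi$ be irreducible. The hyperplanes $\alpha(x)\in\ZZ$ cut $M_\RR$ into simplices, the closed \textbf{alcoves}, and every $\Phi$-polytope is a union of faces of alcoves. The \textbf{mark} $m(u)$ of an alcove vertex $u$ is the least positive integer with $m(u)u\in M$. We put
\[
\St(u)=\{x\mid \alpha(x)\le\lfloor\alpha(u)\rfloor+1\text{ for all }\alpha\in\Phi\}.
\]

\begin{lemma}\label{lem:alcove}
Let $P$ be a $\Phi$-polytope.
\begin{enumerate}
\item If $x\in P$ and $kx\in M$ for a positive integer $k$, then
\[
k(x,1)=\sum_u n_u\,m(u)\,(u,1)
\]
with positive integers $n_u$. Here $u$ runs over the vertices of the smallest alcove face containing $x$, and all these vertices lie in $P$.
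\item The set $\St(u)$ contains every alcove with vertex $u$. If $u\in P$, then a point of $\St(u)$ lies in $P$ as soon as it satisfies the inequalities that are tight at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fundamental alcove has vertices $0$ and $\omega_i/m_i$, where the $\omega_i$ are the basis of $M$ dual to the simple roots and the $m_i$ are the coefficients of the highest root \cite{Bou}. So the vectors $m(u)(u,1)$ form a basis of $M\oplus\ZZ$. The affine Weyl group preserves $M$ and carries this to every alcove, which gives (i). For (ii), no hyperplane $\alpha(x)\in\ZZ$ cuts an alcove, and $\alpha(u)<b_\alpha$ implies $\lfloor\alpha(u)\rfloor+1\le b_\alpha$.
\end{proof}

The following observation moves examples from one root system to another.

\begin{lemma}\label{lem:restrict}
Let $L$ be the common kernel of some simple roots. Suppose that the restrictions of the roots to $L$ contain a root system $\Psi$ that generates the same lattice as all these restrictions. Then every $\Psi$-polytope is a $\Phi$-polytope contained in $L$. This applies in particular to every parabolic subsystem $\Psi$ of $\Phi$.
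\end{lemma}

\begin{proof}
The lattice dual to $\ZZ\Psi$ is $M\cap L$, and $L$ is defined by root inequalities. For a parabolic subsystem, take the kernel of the simple roots outside it.
\end{proof}

\section{Identity Diagrams}\label{sec:identity}

In this section and the next, $P$ is a $\sC_n$-polytope. The roots are $\pm x_i\pm x_j$ and $\pm2x_i$, and
\[
M=\ZZ^n\cup(\tfrac12+\ZZ)^n.
\]
This covers all classical types. Indeed, $\sD_n$ is contained in $\sC_n$ and has the same lattice. The system $\sB_n$ has roots $\pm x_i\pm x_j$ and $\pm x_i$ and lattice $\ZZ^n$. It contains a copy of $\sA_n$ with the same lattice, and if $Q$ is a $\sB_n$-polytope, then $Q\times\{0\}$ is a $\sC_{n+1}$-polytope.

\begin{defi}
The \textbf{identity diagram} of $x\in P$ is the graph on the nodes $1,\dots,n$ with one edge $ij$ for each root $\varepsilon x_i+\varepsilon'x_j$ that is tight at $x$, where $\varepsilon,\varepsilon'\in\{\pm1\}$. A tight root $\pm2x_i$ gives a loop.

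A connected component is \textbf{free} if its nodes can be given signs $v_i\in\{\pm1\}$ with $\varepsilon v_i+\varepsilon'v_j=0$ for all its edges. Otherwise it is an \textbf{anomaly}.
\end{defi}

This is a signed graph, and the free components are the balanced ones in the sense of Zaslavsky \cite{Z}. Unlike \cite{S}, we have no marked elements: bounds on a single coordinate are loops, so every rigid component counts as an anomaly.

Put $X=P\cap(\frac12\ZZ)^n$, and for $c\in X$ let $h(c)=\{i\mid c_i\notin\ZZ\}$. Since all $b_\alpha$ are integers, no edge of the diagram of $c$ joins $h(c)$ to its complement. We call an anomaly \textbf{half-integral} if it lies in $h(c)$ and \textbf{integral} otherwise. The next lemma is the only place in the proof of Theorem \ref{thm:c} where we use that the vertices of $P$ lie in $M$, apart from the integrality of the $b_\alpha$.

\begin{lemma}\label{lem:exclusion}
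No point $c\in X$ has both an integral and a half-integral anomaly.
\end{lemma}

\begin{proof}
Let $v$ be a direction vector of $F(c)$. Then $\varepsilon v_i+\varepsilon'v_j=0$ for every edge, so $|v_i|$ is constant on each component. If this constant is non-zero, the signs of the $v_i$ show that the component is free. Hence the coordinates belonging to an anomaly are constant on $F(c)$. If both kinds of anomaly occurred, then $F(c)$ would contain no point of $M$. But its vertices lie in $M$.
\end{proof}

\begin{ex}\label{ex:birkhoff}
Consider the $\sD_4$-polytope
\[
x_i+x_j\le1\quad(1\le i<j\le3),\qquad |x_4|\le x_i\quad(1\le i\le 3).
\]
Form the $3\times 3$ matrix with entries $1-x_j-x_k$ at $(i,i)$, $x_k+x_4$ at $(i,j)$ and $x_j-x_4$ at $(i,k)$, for each cyclic permutation $(i,j,k)$ of $(1,2,3)$. This identifies the polytope with the Birkhoff polytope of doubly stochastic matrices. Its lattice points are its six vertices $0,e_1,e_2,e_3$ and $q_\pm=(\frac12,\frac12,\frac12,\pm\frac12)$.

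The point $(\frac12,\frac12,\frac12,0)$ has a half-integral anomaly on $\{1,2,3\}$. The point $(\frac12,\frac12,0,0)$ has an integral anomaly on $\{3,4\}$. So both kinds can occur in the same polytope.
\end{ex}

\section{Unimodular Triangulations in Types $\sA_n$, $\sB_n$, $\sC_n$ and $\sD_n$}\label{sec:classical}

Each $c\in(\frac12\ZZ)^n$ is the center of two cubes,
\begin{align*}
\square(c)&=\{x\mid |x_i-c_i|\le\tfrac12\text{ for }i\in h(c),\ x_i=c_i\text{ for }i\notin h(c)\},\\
\square^*(c)&=\{x\mid x_i=c_i\text{ for }i\in h(c),\ |x_i-c_i|\le\tfrac12\text{ for }i\notin h(c)\}.
\end{align*}
The first kind forms the cubical grid with vertex set $\ZZ^n$, and the second kind forms the dual grid with vertex set $(\frac12+\ZZ)^n$. We write $c\le c'$ if $\square(c)$ is a face of $\square(c')$. Then $h(c)\subseteq h(c')$, and $c_i=c_i'$ for $i\in h(c)$.

The fundamental alcove of $\sC_n$ is $\frac12\ge x_1\ge\dots\ge x_n\ge0$. So the alcoves form the barycentric subdivision of the grid, and their faces are the simplices spanned by chains for $\le$. It follows that $P$ is triangulated by the chains in $X$. The chains with all elements $\le c$ fill $P\cap\square(c)$, and those with all elements $\ge c$ fill $P\cap\square^*(c)$.

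\begin{defi}
A point $c\in X$ is \textbf{odd} if it has a half-integral anomaly or if $h(c)=\{1,\dots,n\}$. Otherwise it is \textbf{even}. We put $\sigma(c)=P\cap\square(c)$ for even $c$ and $\tau(c)=P\cap\square^*(c)$ for odd $c$.
\end{defi}

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item If $c\le c'$ in $X$ and $c$ is odd, then $c'$ is odd.
\item For even $c$, the polytope $\sigma(c)$ has vertices in $\ZZ^n$. For odd $c$, the polytope $\tau(c)$ has vertices in $(\frac12+\ZZ)^n$. Each of them is lattice equivalent to an order polytope, and all its pulling triangulations are unimodular.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $c$ and $c'$ agree on $h(c)$. So a half-integral anomaly of $c$ is a subgraph of the diagram of $c'$, and the component containing it is again a half-integral anomaly. If $h(c)$ is everything, then $c'=c$. This proves (i).

Let $c$ be even. We have $\square(c)\subseteq\St(c)$, so by Lemma \ref{lem:alcove} only the edges inside $h(c)$ impose conditions on $\square(c)$. All components in $h(c)$ are free. Choose signs $v_i$ for them and put $y_i=\frac12+v_i(x_i-c_i)$ for $i\in h(c)$. Then $\sigma(c)$ is given by $0\le y_i\le1$ and some inequalities $y_i\le y_j$. This is the order polytope of a preorder, so its vertices have coordinates $y_i\in\{0,1\}$ \cite{St}. They therefore lie in $\ZZ^n$. Some coordinate is a constant integer on $\square(c)$, so all points of $M$ in the affine hull lie in $\ZZ^n$. Lemma \ref{lem:pull} now applies.

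Let $c$ be odd. By Lemma \ref{lem:exclusion} all components outside $h(c)$ are free, and $h(c)$ is not empty. The same argument applies to $\square^*(c)\subseteq\St(c)$, with the roles of $\ZZ$ and $\frac12+\ZZ$ exchanged.
\end{proof}

\begin{cons}\label{cons}
Fix a total order on $P\cap M$. The polytopes $\sigma(c)$ and their faces form a polytopal complex, and so do the polytopes $\tau(c)$ and their faces. Let $\mathcal{T}_0$ and $\mathcal{T}_1$ be the pulling triangulations of these two complexes.

For $A\in\mathcal{T}_0$ let $c(A)$ be the center of the smallest cube $\square(c)$ containing $A$. For $B\in\mathcal{T}_1$ let $c^*(B)$ be the center of the smallest cube $\square^*(c)$ containing $B$. Let $\mathcal{T}$ consist of $\mathcal{T}_0$, $\mathcal{T}_1$ and all sets
\[
\conv(A\cup B)\qquad\text{with } A\in\mathcal{T}_0,\ B\in\mathcal{T}_1,\ c(A)<c^*(B).
\]
\end{cons}

In Example \ref{ex:birkhoff} the maximal members of $\mathcal{T}$ are the three simplices $\conv(0,e_i,e_j,q_+,q_-)$.

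\begin{proof}[Proof of Theorem \ref{thm:c}]
We show that $\mathcal{T}$ is a unimodular triangulation of $P$.

First take $A$ and $B$ with $c=c(A)<c'=c^*(B)$, and choose $i\in h(c')\setminus h(c)$. The coordinate $x_i$ equals the integer $c_i$ on $A$ and equals $c_i\pm\frac12$ on $B$. Only the coordinates in $h(c)$ vary on $A$, and only those outside $h(c')$ vary on $B$. Hence $\conv(A\cup B)$ is a simplex.

To see that it is unimodular, let
\[
(x,k)=\sum_a\lambda_a(a,1)+\sum_b\mu_b(b,1)\in M\oplus\ZZ,
\]
where $a$ and $b$ run over the vertices of $A$ and $B$ and the coefficients are real. Put $\lambda=\sum\lambda_a$ and $\mu=\sum\mu_b$. From $x_i=kc_i\pm\frac12\mu$ we get $\mu\in\ZZ$, and then $\lambda\in\ZZ$. Fix vertices $a_0$ of $A$ and $b_0$ of $B$. The vector
\[
x-\lambda a_0-\mu b_0=\sum_a\lambda_a(a-a_0)+\sum_b\mu_b(b-b_0)
\]
lies in $M$ and has $i$-th coordinate zero, so it lies in $\ZZ^n$. The two sums have disjoint supports, so both lie in $\ZZ^n$. Since $A$ and $B$ are unimodular by Lemma \ref{lem:cells}, all $\lambda_a$ and $\mu_b$ are integers.

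Passing to faces can only decrease $c(A)$ and increase $c^*(B)$. So $\mathcal{T}$ is closed under taking faces. It remains to show that the relative interiors of its members partition $P$.

By Lemma \ref{lem:cells}(i), the support $|\mathcal{T}_0|$ is the union of the chains of even points, and $|\mathcal{T}_1|$ is the union of the chains of odd points. Every point $x\in P$ lies in the relative interior of a unique chain of $X$. If $x$ is in neither support, we split this chain into its even and its odd part. This gives a unique expression
\[
x=(1-s)p+sq,\qquad 0<s<1,\quad p\in|\mathcal{T}_0|,\quad q\in|\mathcal{T}_1|,
\]
in which $p$ and $q$ lie in a common chain. Conversely, every such expression gives a point of $P$ outside both supports.

Let $A\in\mathcal{T}_0$ and $B\in\mathcal{T}_1$ be the simplices containing $p$ and $q$ in their relative interiors. The smallest cube of the grid containing $p$ also contains $A$. Hence the largest element of the chain carrying $p$ is $c(A)$. In the same way, the smallest element of the chain carrying $q$ is $c^*(B)$. An odd point never lies below an even one, so the two chains combine to a chain exactly when $c(A)<c^*(B)$. Thus $x$ lies in the relative interior of exactly one member of $\mathcal{T}$, namely $\conv(A\cup B)$.
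\end{proof}

\section{Local Geometry in Type $\sE_6$}\label{sec:local}

Let $\Phi$ be of type $\sE_6$, with the invariant norm for which roots have square length $2$. An alcove has three vertices of mark $1$, three of mark $2$ and one of mark $3$. The roots that are integral at a vertex of mark $3$ form a system $3\sA_2$. At a vertex of mark $2$ they form a system $\sA_1+\sA_5$. We use the standard descriptions of $\sE_6$ relative to these two subsystems \cite{Bou}. In $\RR^r/\RR\one$ we write $e_a$ for the image of a unit vector. A point of $\ZZ^r/\ZZ\one$ with coordinate sum $j$ modulo $r$, where $0\le j<r$, has square length at least $j(r-j)/r$.

Let $z$ have mark $3$. We can write $x-z=(y^1,y^2,y^3)$ with $y^i\in\RR^3/\RR\one$, each represented with coordinate sum zero, so that the roots are
\[
y^i_a-y^i_b\qquad\text{and}\qquad\pm(y^1_a+y^2_b+y^3_d).
\]
After changing all signs if necessary, $M-z$ consists of the triples in $(\ZZ^3/\ZZ\one)^3$ whose integral representatives have total coordinate sum $1$ modulo $3$. Let $T_i$ be the set of the three lattice points with $y^i\in\{e_1,e_2,e_3\}$ and the other two entries zero. Each triangle $T_i$ has barycenter $z$. Put $Z(z)=T_1\cup T_2\cup T_3$.

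\begin{lemma}\label{lem:three}
The set $Z(z)$ is the set of lattice points in $\St(z)$, and also the set of lattice points nearest to $z$. All its affinely independent subsets are unimodular.
\end{lemma}

\begin{proof}
The set $\St(z)$ is given by $y^i_a-y^i_b\le1$ and $-\frac13\le y^1_a+y^2_b+y^3_d\le\frac23$. The smallest coordinate of a non-zero $y^i\in\ZZ^3/\ZZ\one$ is $-\frac13$ if $y^i$ is some $e_a$, and it is at most $-\frac23$ otherwise. This gives the first claim. A non-zero $y^i$ has square length at least $\frac23$, with equality only for $\pm e_a$. Together with the congruence this gives the second claim.

The nine vectors $(p,1)$ with $p\in Z(z)$ generate $M\oplus\ZZ$, and their sums over the three triangles coincide. So a maximal affinely independent subset, which has seven points, consists of one whole triangle and two points from each of the others. The two missing vectors are integral combinations of these seven.
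\end{proof}

Now let $c$ have mark $2$. We can write $x-c=(t,y)$ with $t\in\RR$ and $y\in\RR^6/\RR\one$, so that $|x-c|^2=\frac12t^2+|y|^2$ and the roots are
\[
\pm t,\qquad y_a-y_b,\qquad \tfrac12(\pm t+\varepsilon\cdot y).
\]
Here $\varepsilon\in\{\pm1\}^6$ is \emph{balanced}, that is, it has three entries of each sign. In these coordinates the lattice points are the pairs $(t,y)\in\ZZ\times\ZZ^6/\ZZ\one$ with $t+\sum y_a$ odd. We put $p_\pm=(\pm1,0)$, write $\pm e_a$ for $(0,\pm e_a)$, and let
\[
Z(c)=\{p_+,\pm e_1,\dots,\pm e_6\}.
\]

\begin{lemma}\label{lem:two}
\leavevmode
\begin{enumerate}
\item The lattice points in $\St(c)$ are $p_+$, $p_-$ and the $\pm e_a$.
\item If $z$ is the vertex of mark $3$ of an alcove containing $c$, then $p_\pm\in Z(z)$.
\item The function $\frac12t^2+|y|^2+\frac13t-\frac56$ is non-negative on the lattice points with $t\ge0$, and its zeros among them form the set $Z(c)$.
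\item All pulling triangulations of $\conv(\pm e_1,\dots,\pm e_6)$ are unimodular.
\item An affinely independent subset of $Z(c)$ is unimodular unless it contains a set $\{\varepsilon_1e_1,\dots,\varepsilon_6e_6\}$ in which at least five signs are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu$ is a median of the coordinates of $y$, then the maximum of $\varepsilon\cdot y$ over balanced $\varepsilon$ is $\sum_a|y_a-\mu|$. So $\St(c)$ is given by $|t|+\sum_a|y_a-\mu|\le1$, which proves (i). The same formula shows that $\conv(\pm e_1,\dots,\pm e_6)$ is cut out of the hyperplane $t=0$ by the inequalities $0\le\frac12(1-\varepsilon\cdot y)\le1$. So (iv) follows from Lemma \ref{lem:pull}.

Near $c$, an alcove containing $c$ is a Weyl chamber of $\sA_1+\sA_5$. One of its edges at $c$ therefore runs along the $t$-axis and ends at $p_+$ or $p_-$, and the other five lie in $t=0$. In particular $z$ lies in $t=0$, so the reflection in this hyperplane preserves $Z(z)$. By Lemma \ref{lem:three} this set contains one of $p_\pm$, hence both. This is (ii).

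For $t=0$ the coordinate sum of $y$ is odd, so $|y|^2\ge\frac56$, with equality exactly for $y=\pm e_a$. For $t=1$ the function in (iii) equals $|y|^2$, and for $t\ge2$ it is positive. This is (iii).

For (v) we may ignore $p_+$, because it has height one over $t=0$. The points of $M\oplus\ZZ$ over this hyperplane form the lattice
\[
\Lambda=\Bigl\{(y,k)\in\ZZ^6/\ZZ\one\times\ZZ\Bigm|\sum y_a\equiv k \bmod 2\Bigr\}.
\]
Any five of the $e_a$ form a basis of $\ZZ^6/\ZZ\one$. So the six vectors $(p,1)$ belonging to a set $\{\pm e_1,\varepsilon_2e_2,\dots,\varepsilon_5e_5\}$ form a basis of $\Lambda$. An affinely independent set contains at most one pair $\pm e_a$ and at most six points. Up to renumbering, it therefore lies in such a set or equals $\{\varepsilon_1e_1,\dots,\varepsilon_6e_6\}$. In the second case $\sum_a\varepsilon_a(\varepsilon_ae_a,1)=(0,\sum\varepsilon_a)$, and the six vectors generate a sublattice of index $\frac12|\sum\varepsilon_a|$. This index is $1$ unless at least five signs are equal.
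\end{proof}

Let $P$ be an $\sE_6$-polytope containing $c$. We say that $c$ is \textbf{blocked} if one of the roots $\pm t$ is tight at $c$. In that case we choose the sign of $t$ so that $t\ge0$ on $P$. The \textbf{identity diagram} of $c$ has the nodes $1,\dots,6$ and an edge $ab$ for each tight root $y_a-y_b$.

\begin{lemma}\label{lem:diagram}
If $c$ is not blocked, then $p_\pm\in P$. If $c$ is blocked, then its diagram has $\dim F(c)+1$ components and is disconnected. In both cases $\pm e_a\in P$ for every isolated node $a$.
\end{lemma}

\begin{proof}
The first and last claims follow from Lemmas \ref{lem:alcove}(ii) and \ref{lem:two}(i). For blocked $c$, the directions of $F(c)$ are the vectors $(0,y)$ with $y$ constant on each component. Finally $\dim F(c)\ge1$, because $c\notin M$ is not a vertex of $P$.
\end{proof}

\section{Unimodular Triangulations in Exceptional Types}\label{sec:exceptional}

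Let $P$ be an $\sE_6$-polytope. Its \textbf{Delaunay subdivision} is the regular subdivision obtained by lifting each $p\in P\cap M$ to height $|p|^2$. Every lattice point of $P$ is a vertex of it. By Lemmas \ref{lem:three} and \ref{lem:two}(iii), the sets
\[
\conv(P\cap Z(z))\qquad\text{and}\qquad\conv(P\cap Z(c))\quad(c\text{ blocked})
\]
are cells of this subdivision whenever they are non-empty. There may be other cells, but we will not need to describe them.

Call a lattice simplex \textbf{bad} if it is not unimodular while all its proper faces are. A triangulation is unimodular exactly when it has no bad simplex.

\begin{prop}\label{prop:bad}
Let $\Delta$ be a bad simplex in a pulling triangulation of the Delaunay subdivision. Then there is a blocked point $c\in P$ such that, after renumbering and possibly replacing $y$ by $-y$,
\[
\Delta=\conv(e_1,\dots,e_5,-e_6),\qquad e_6\notin P,
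\]
and $-e_a\in P$ for at least one $a\le5$.
\end{prop}

\begin{proof}
Let $p_1,\dots,p_r$ be the vertices of $\Delta$, so $r\le7$. There is a non-zero lattice point $\sum\lambda_i(p_i,1)$ with $0\le\lambda_i<1$. All $\lambda_i$ are positive because the proper faces are unimodular. Replacing all $\lambda_i$ by $1-\lambda_i$ if necessary, we may assume that $k=\sum\lambda_i$ is at most $r/2$.

The point $x=\frac1k\sum\lambda_ip_i$ lies in the relative interior of $\Delta$. All lattice points of $P$ are vertices of the triangulation, so $k\ne1$. Hence
\begin{equation}\label{eq:k}
k\in\{2,3\},\qquad kx\in M,\qquad\dim F(x)\ge r-1\ge2k-1.
\end{equation}
Moreover, every Delaunay cell containing $x$ contains $\Delta$. Let $U\subseteq P$ be the vertex set of the smallest alcove face containing $x$. Lemma \ref{lem:alcove} gives $\sum_{u\in U}n_um(u)=k$ with $n_u\ge1$.

Suppose first that $U$ contains no blocked point. Let $z$ be the vertex of mark $3$ of an alcove containing $x$. We claim that $U\subseteq\conv(P\cap Z(z))$. A vertex of mark $1$ lies in $Z(z)$ by Lemma \ref{lem:three}. A vertex of mark $2$ is the midpoint of its points $p_\pm$, which lie in $P\cap Z(z)$ by Lemmas \ref{lem:two}(ii) and \ref{lem:diagram}. If $z\in U$, then $k=3$ and $x=z$, so $\dim F(z)\ge5$. Then one of the three factors $\sA_2$ contains no tight root. The corresponding triangle $T_i$ lies in $P$ by Lemma \ref{lem:alcove}(ii), and its barycenter is $z$. This proves the claim. So the vertices of $\Delta$ lie in $Z(z)$, contradicting Lemma \ref{lem:three}.

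Therefore $U$ contains a blocked point $c$. Either $k=2$ and $x=c$, or $k=3$ and $x=\frac13(2c+v)$ with $v\in P\cap Z(c)$. In each case \eqref{eq:k} forces an isolated node in the diagram of $c$.
\begin{itemize}
\item If $x=c$, then $\dim F(c)\ge3$, so the six nodes fall into at least four components.
\item If $v=p_+$, then all edges of the diagram are still tight at $x$. Since $\dim F(x)\ge5$, they involve at most two nodes.
\item If $v=\pm e_b$, then $-t$ and all edges not containing $b$ are still tight at $x$. Since $\dim F(x)\ge5$, every edge contains $b$. The diagram is disconnected, so it has an isolated node.
\end{itemize}
For an isolated node $a$ both points $\pm e_a$ lie in $P$, and $c$ is their midpoint. So $x$ lies in the cell $\conv(P\cap Z(c))$, and the vertices of $\Delta$ lie in $Z(c)$.

By Lemma \ref{lem:two}(v) we may assume that these vertices are $e_1,\dots,e_5$ and one of $\pm e_6$. Suppose that $e_6\in P$. A tight root $y_a-y_b$ would exclude $e_a$ from $P$, so the diagram has no edges. Then $\conv(\pm e_1,\dots,\pm e_6)$ is a Delaunay cell, and Lemma \ref{lem:two}(iv) shows that $\Delta$ is unimodular. Hence $e_6\notin P$. In particular, the isolated node found above is not $6$.
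\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:e}]
Start with a pulling triangulation of the Delaunay subdivision. We remove its bad simplices one at a time. Each step creates only unimodular simplices and again gives a refinement of the Delaunay subdivision without new vertices. So Proposition \ref{prop:bad} describes the bad simplices that are left at every stage.

Let $\Delta$ and $c$ be as in that proposition, and let $S=\{a\le5\mid -e_a\in P\}$. The five-dimensional Delaunay cell $Q=\conv(P\cap\{\pm e_1,\dots,\pm e_6\})$ has the vertices of $\Delta$ and the points $-e_a$ with $a\in S\neq\emptyset$ as its vertices. For $a\le 5$ we have the affine relation
\begin{equation}\label{eq:circuit}
\sum_{b\le5,\ b\ne a}e_b=(-e_6)+e_a+2(-e_a).
\end{equation}
It shows that $-e_a$ lies beyond exactly two facets of $\Delta$, namely those opposite to $-e_6$ and to $e_a$.

The facet opposite to $-e_6$ is therefore interior to $Q$. The simplex on its other side is $\conv(e_1,\dots,e_5,-e_a)$ for some $a\in S$. Fix this $a$. The only vertex of $Q$ beyond the facet opposite to $e_a$ is $-e_a$. So the simplex obtained from $\Delta$ by replacing $e_a$ with $-e_a$ also belongs to the triangulation.

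Let $C$ be the circuit formed by the seven points in \eqref{eq:circuit}. We have found the three simplices that omit from $C$ one point on the right-hand side. They form one of the two triangulations of $\conv C$, and these two triangulations agree on the boundary \cite{DRS}. Replace them by the four simplices that omit one point on the left-hand side. Each of these contains both $e_a$ and $-e_a$, so it is unimodular by Lemma \ref{lem:two}(v).

If $p_+\notin P$, then both roots $\pm t$ are tight. So $P$ lies in $t=0$ and $Q$ is a maximal cell. If $p_+\in P$, then $Q$ lies in the boundary of $P$, and the only maximal cell containing it is the pyramid $\conv(Q\cup\{p_+\})$. In this case we make the same replacement for the cones with apex $p_+$, and the new cones are unimodular as well. In both cases no other cell is affected and the number of bad simplices drops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
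The $\Phi$-polytopes are the products of polytopes cut out by the components of $\Phi$, so we may assume that $\Phi$ is irreducible. We already know that (i) implies (ii). The implication from (iii) to (i) is Theorem \ref{thm:c} in classical types and Theorem \ref{thm:e} in type $\sE_6$. In type $\sG_2$ we only have to triangulate polygons.

For completeness we give a non-normal polytope in the three remaining types (compare \cite[Section 3.1]{HPPS}). In type $\sF_4$, the lattice $M$ consists of the points of $\ZZ^4$ with even coordinate sum, and the forms $\pm x_i\pm x_j$ are roots. The tetrahedron
\[
x_1+x_2=1,\qquad|x_3|\le x_1,\qquad|x_4|\le x_2
\]
has no lattice points other than its vertices $(1,0,\pm1,0)$ and $(0,1,0,\pm1)$. The point $(1,1,0,0)$ lies in its second dilate and is not a sum of two vertices.

In Bourbaki's numbering, the non-zero restrictions of the roots of $\sE_7$ to the kernel of $\alpha_2,\alpha_5,\alpha_7$ form a system of type $\sF_4$. So do those of $\sE_8$ to the kernel of $\alpha_2,\alpha_3,\alpha_4,\alpha_5$. These are the restricted root systems of types EVI and EIX \cite[Chapter X]{H}. Lemma \ref{lem:restrict} transfers the tetrahedron to both types.
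\end{proof}

\section{Crepant Resolutions and Koszul Algebras}\label{sec:applications}

We end with two applications. The first concerns the Gorenstein Fano toric variety defined by the fan over the faces of a reflexive polytope.

\begin{cor}
Let $\Phi$ have no component of type $\sF_4$, $\sE_7$ or $\sE_8$, and let $P$ be a reflexive $\Phi$-polytope. Then the toric variety of the fan over the faces of $P$ has a crepant toric resolution, possibly non-projective.
\end{cor}

\begin{proof}
Restrict a unimodular triangulation of $P$ to the boundary. Every facet has lattice distance one from the origin, so the cones over the simplices are smooth, and their rays are generated by boundary points of $P$.
\end{proof}

The second concerns the algebra $\KK[P]$ generated by the monomials with exponents $(p,1)$, $p\in P\cap M$. We need a statement in the spirit of the theorem of Dress and Kr\"amer on fiber products \cite{DK}.

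\begin{lemma}\label{lem:glue}
Let $R=R_0\oplus I_+\oplus I_-$ be a standard graded $\KK$-algebra, where $R_0$ is a graded subalgebra and $I_\pm$ are homogeneous ideals with $I_+I_-=0$. If both algebras $R_\pm=R_0\oplus I_\pm$ are Koszul, then so is $R$.
\end{lemma}

\begin{proof}
If a Koszul algebra retracts onto a graded subalgebra, then the subalgebra has a linear resolution over it \cite[Section 1]{OHH}. So $I_\pm$ has a linear resolution over $R_\pm$, with generators in degree one.

Let $L$ be a finitely generated graded module over $R_+=R/I_-$ or over $R_-=R/I_+$ that is generated in degree $d$ and has a linear resolution over that ring. We show by induction on $j$ that $\Tor_j^R(L,\KK)$ is concentrated in degree $d+j$. This is clear for $j=0$.

Say that $L$ is an $R_+$-module with $b$ minimal generators. Its first syzygy modules $\Omega$ over $R$ and $\Omega_+$ over $R_+$ fit into an exact sequence
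\[
0\to I_-(-d)^b\to\Omega\to\Omega_+\to0.
\]
The outer terms are modules over $R_-$ and $R_+$, respectively, with linear resolutions and generators in degree $d+1$. By induction, $\Tor_j^R(L,\KK)=\Tor_{j-1}^R(\Omega,\KK)$ is concentrated in degree $d+j$. The case $L=\KK$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:koszul}]
Segre products of Koszul algebras are Koszul \cite{BF}, so we may assume that $\Phi$ is irreducible.

Let $P$ be a $\sB_n$-polytope, which includes type $\sA_n$. In the $\sC_{n+1}$-polytope $P\times\{0\}$, the last node belongs to an integral anomaly at every point of $X$. By Lemma \ref{lem:exclusion} all points of $X$ are even, so $P$ is the union of the lattice polytopes $\sigma(c)$. This recovers the subdivision used in \cite{HPPS}.

We argue by induction on the number of lattice points of $P$. If $P$ lies in one cube of the grid, then it is a single $\sigma(c)$, hence an order polytope. Its algebra is a Hibi ring, which has a quadratic Gr\"obner basis and is Koszul \cite{Hi}.

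Otherwise some integer $m$ lies strictly between the minimum and the maximum of a coordinate $x_i$ on $P$. The halves $P_\pm=P\cap\{\pm(x_i-m)\ge0\}$ are unions of cells $\sigma(c)$. So they are $\sB_n$-polytopes, and they have fewer lattice points than $P$.

By normality, $\KK[P]$ has a basis of monomials indexed by all lattice points $(x,k)$ in the cone over $P$. Filter it by the subadditive function $|x_i-km|$. In the associated graded algebra $R$, the product of two monomials is unchanged unless they lie strictly on opposite sides of the hyperplane $x_i=km$, in which case it is zero. So $R$ has the form required in Lemma \ref{lem:glue}, with $R_\pm=\KK[P_\pm]$, and it is Koszul. The graded Betti numbers of $\KK$ over $\KK[P]$ are bounded by those over $R$. Hence $\KK[P]$ is Koszul.

Conversely, an irreducible root system that is not of type $\sA_n$ or $\sB_n$ is $\sG_2$ or has a parabolic subsystem $\sC_3$ or $\sD_4$. By Lemma \ref{lem:restrict} it suffices to treat these three.
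\begin{itemize}
\item For $\sD_4$, take Example \ref{ex:birkhoff}, with the relation $e_1+e_2+e_3=0+q_++q_-$.
\item For $\sC_3$, take the bipyramid $x_i\ge0$, $x_i+x_j\le1$ $(i\neq j)$. Its lattice points are its vertices $0,e_1,e_2,e_3$ and $q=(\frac12,\frac12,\frac12)$, with the relation $e_1+e_2+e_3=0+q+q$.
\item For $\sG_2$, take the triangle in $\ZZ^2$ with vertices $(1,0)$, $(0,1)$, $(-1,-1)$. Its facet normals are long roots, its only other lattice point is the origin, and the vertices sum to three times the origin.
\end{itemize}
In each case the stated relation generates all relations, so $\KK[P]$ is a cubic hypersurface ring and is not Koszul.
\end{proof}

\end{document}
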